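\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Nonlinear instability of Lane-Emden stars\\ without energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Jang's theorem on the nonlinear instability of Lane-Emden stars for $6/5<\gamma<4/3$, with the same norms and the same sharp escape time, by summing an exact solution of the Euler-Poisson system as a power series in the exponential of time.
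\end{abstract}

\section{Introduction}

A ball of inviscid polytropic gas moving under its own gravity obeys the Euler-Poisson system
\begin{equation}\label{EP}
\begin{split}
\partial_t\rho+\nabla\!\cdot\!(\rho\mathbf u)&=0,\\
\rho(\partial_t\mathbf u+\mathbf u\!\cdot\!\nabla\mathbf u)+\nabla (K\rho^\gamma)&=-\rho\nabla\Psi,\\
\Delta\Psi&=4\pi\rho .
\end{split}
\end{equation}
The unknowns are the density $\rho$, the velocity $\mathbf u$ and the potential $\Psi$, while $K>0$ and $\gamma>1$ are constants. For $6/5<\gamma<2$ the system has radial static solutions $\bar\rho$ supported in a ball of finite radius $R$, the Lane-Emden stars \cite{Ch}. Their density vanishes like $(R-r)^{1/(\gamma-1)}$ at the surface. This behavior is known as a physical vacuum. It makes the hyperbolic structure of \eqref{EP} degenerate, so that even the local existence of solutions is a substantial theorem \cite{CS,JM,LXZ}.

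The stability of these stars changes at $\gamma=4/3$. S.-S.~Lin \cite{Lin} proved this for the linearized equations. For the full system, Rein \cite{Rein} obtained conditional stability when $\gamma>4/3$, and Deng, Liu, Yang and Yao \cite{DLYY} studied the borderline exponent. Jang proved nonlinear instability, first for the infinitely extended star with $\gamma=6/5$ \cite{J08} and then for $6/5<\gamma<4/3$ \cite{J14}. In the latter theorem, a perturbation of size $\delta$ in a high-order norm reaches a fixed size in the lowest-order energy by the time which the linear theory predicts, and the solution stays regular until then. The proof combines local existence theory, weighted Hardy inequalities, a hierarchy of nonlinear energy estimates and a bootstrap argument.

Other instability mechanisms have been found since. Cheng, Cheng and Z.~Lin \cite{CCL} constructed global weak solutions starting near the star, and showed that their support expands if they are sufficiently regular. Z.~Lin and Wu \cite{LW} proved escape criteria for large classes of data and of pressure laws, conditional on the existence of a regular solution. For polytropes they remove the condition by means of the local theory, and the escape is then measured in the high-order topology. Neither result contains the theorem of \cite{J14}.

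The aim of this article is to prove that theorem in full by elementary means. We use no existence theory for the evolution problem, no Hardy inequality and no energy estimate. The star is unstable because a single exact solution leaves it at $t=-\infty$, and this solution can be found from the maximum principle for an ordinary differential operator and the contraction mapping theorem.

\section{Lagrangian setting and Main theorem}\label{s2}

We adopt the formulation and the norms of \cite{J14}. From now on
\[
\frac65<\gamma<\frac43,\qquad \alpha=\frac1{\gamma-1}\in(3,5).
\]

\subsection{The star and its radial motions}

The function $w=K\bar\rho^{\gamma-1}$ solves the Lane-Emden equation
\begin{equation}\label{LE}
(1+\alpha)\Big(w''+\frac2r w'\Big)+4\pi K^{-\alpha}w^\alpha=0,\qquad w(0)>0,\quad w'(0)=0 .
\end{equation}
Since $\alpha<5$, the solution has a first zero $R<\infty$ \cite{Ch}. One integration gives
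\begin{equation}\label{Phi}
(1+\alpha)w'=-r\Phi,\qquad \Phi(r)=4\pi K^{-\alpha}\int_0^1\tau^2w^\alpha(\tau r)\,d\tau .
\end{equation}
The function $\Phi$ is continuous and positive on $[0,R]$. In particular $w'(R)<0$, and $w$ is comparable to $R-r$.

In a radial motion, the particle whose equilibrium position is $x$ is located at $\xi(t,r)x$, where $r=|x|$. Put
\[
\xi=1+\zeta,\qquad J=\xi^2(\xi+r\xi_r).
\]
The density at this particle is $\bar\rho/J$, the mass enclosed by its shell is $r^3\Phi$, and \eqref{EP} becomes
\begin{equation}\label{eq}
w^\alpha\zeta_{tt}+\frac{\xi^2}{r}\,\partial_r\big(w^{1+\alpha}J^{-\gamma}\big)+\frac{w^\alpha\Phi}{\xi^2}=0,\qquad 0<r<R .
\end{equation}
The star itself is the solution $\zeta=0$.

\subsection{The growth rate and the energies}

Set
\[
\sigma=w^\alpha r^4,\qquad a=\gamma w^{1+\alpha}r^4,\qquad V=(4-3\gamma)\Phi>0 .
\]
As we check in Section \ref{s4}, the linearization of \eqref{eq} is $\zeta_{tt}=\cL\zeta$, where
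\begin{equation}\label{A}
\cL=A+V,\qquad A\phi=\frac{(a\phi')'}{\sigma}=\gamma w\Big(\phi''+\frac4r\phi'\Big)-\gamma r\Phi\phi' .
\end{equation}
The sharp linear growth rate is $\sqrt{\mu_0}$, with
\begin{equation}\label{mu0}
\mu_0=\sup_\phi\frac{Q(\phi)}{I(\phi)},\qquad Q(\phi)=\int_0^R\big(\sigma V\phi^2-a\phi'^2\big)\,dr,\qquad I(\phi)=\int_0^R\sigma\phi^2\,dr .
\end{equation}
Here $\phi\ne0$ ranges over the locally absolutely continuous functions on $(0,R)$ for which $\sigma\phi^2$ and $a\phi'^2$ are integrable. Taking $\phi=1$ shows that $\mu_0>0$.

The energies of \cite{J14} are
\begin{align*}
\cE^0&=\int_0^R\big(\sigma\zeta_t^2+a\zeta_r^2+\sigma\zeta^2\big)\,dr,\\
\cE^{j,k}&=\int_0^R\Big(w^{\alpha+k}r^4\big|\partial_t^{j-k+1}\partial_r^k\zeta\big|^2+\gamma w^{\alpha+k+1}r^4\big|\partial_t^{j-k}\partial_r^{k+1}\zeta\big|^2\Big)\,dr,\\
\cE&=\cE^0+\sum_{j=1}^{\lceil\alpha\rceil+3}\cE^{j,0},\qquad\qquad
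\widetilde{\cE}=\cE^0+\sum_{j=1}^{\lceil\alpha\rceil+3}\sum_{k=0}^{j}\cE^{j,k}.
\end{align*}
Thus $\cE^0\le\cE\le\widetilde\cE$.

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $6/5<\gamma<4/3$. There are constants $\theta>0$ and $C>0$ with the following property. For $0<\delta<2\theta$, put
\[
T^\delta=\frac1{\sqrt{\mu_0}}\ln\frac{2\theta}{\delta}.
\]
Then there are $T>T^\delta$ and a solution $\zeta^\delta$ of \eqref{eq} on $-\infty<t<T$ such that
\begin{equation}\label{upper}
\sqrt{\widetilde\cE}(t)\le C\delta e^{\sqrt{\mu_0}\,t}\quad\text{for all }t<T .
\end{equation}
Moreover,
\[
\sqrt{\cE}(0)\le\sqrt{\widetilde\cE}(0)\le C\delta\qquad\text{and}\qquad\sqrt{\cE^0}(T^\delta)\ge\theta .
\]
The solution is smooth on $(-\infty,T)\times[0,R)$ and $C^1$ up to $r=R$. It satisfies $\zeta^\delta_r(t,0)=0$ and $|\zeta^\delta|+r|\zeta^\delta_r|\le1/2$.
\end{theorem}

\begin{remark}
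This contains the main result of \cite{J14} (Theorems 2.1 and 6.2 of the arXiv version), whether the data are measured by $\cE$ or by $\widetilde\cE$. That result asserts the existence of escaping solutions and does not prescribe their data. Its proof takes the data $\delta(\phi_0,\sqrt{\mu_0}\phi_0)$, where $\phi_0$ is the growing mode, and ours differ from these by $O(\delta^2)$. We make no claim about the evolution of general data.
\end{remark}

\begin{remark}
All the $\zeta^\delta$ are time translates of one solution, which converges to the star as $t\to-\infty$. Its radius is $R\,(1+z\phi_0(R)+O(z^2))$, where $z=\delta e^{\sqrt{\mu_0}t}$ and $\phi_0>0$, so it expands. The same proof with $-z$ in place of $z$ gives a contracting solution.
\end{remark}

The idea of the proof is to look for $\zeta=\sum_{n\ge1}z^nu_n(r)$ with $u_1=\phi_0$. On the $n$th term, the wave operator $\partial_t^2-\cL$ acts as $n^2\mu_0-\cL$. For $n\ge2$ this is an invertible elliptic operator, and the maximum principle shows that its inverse controls $u_n$, $u_n'$ and $Au_n$ in the supremum norm, \emph{uniformly in $n$}. These three quantities are all that the nonlinearity contains. Hence no derivative is lost, and the series converges by a contraction argument. Higher derivatives play no role in the construction. They are read off afterwards from two integral identities.

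Expansions of this kind go back to Poincar\'e and Lyapunov. In their modern form they are the parameterization method of Cabr\'e, Fontich and de la Llave \cite{CFL}, which Reinhardt and Mireles James \cite{RMJ} carried out in a Banach algebra for parabolic equations. In fluid mechanics, Grenier \cite{Gr} proved instability by truncating such a series and estimating the remainder. Grenier and Nguyen \cite{GN} and Bian \cite{Bi} sum the whole series, and use spatial analyticity to absorb the loss of derivatives. Unstable manifolds for a broad class of quasilinear equations were constructed by Shatah and Zeng \cite{SZ} from energy estimates. The study of degenerate operators like $A$ on continuous functions is classical in diffusion theory; see \cite{Fe,EM}. What we add is the observation that, for \eqref{eq}, the resolvent bound in the supremum norm removes the loss of derivatives altogether, in spite of the singularities at the center and at the vacuum.

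Section \ref{s3} contains the linear theory. The solution is constructed in Section \ref{s4}, its derivatives are estimated in Section \ref{s5}, and Theorem \ref{main} is deduced in Section \ref{s6}. We write $\|\cdot\|$ for the supremum norm on $[0,R]$. The letter $C$ stands for constants that do not depend on $\delta$.

\section{The growing mode and the resolvent bound}\label{s3}

\subsection{The linearized operator on continuous functions}

Let $\cC=C[0,R]$, and let
\[
\cD=\big\{\phi\in C^1[0,R]\cap C^2(0,R):\ A\phi\text{ extends continuously to }[0,R]\big\},
\]
with the norm $\|\phi\|_\cD=\|\phi\|+\|\phi'\|+\|A\phi\|$. For $\phi\in\cD$, the function $a\phi'$ vanishes at both endpoints. Hence
\begin{equation}\label{flux}
\phi'(r)=\frac1{a(r)}\int_{r_0}^r\sigma A\phi\,ds\qquad(0<r<R)
\end{equation}
whenever $r_0$ is an endpoint or a critical point of $\phi$. With $r_0=0$, this identity passes to the limit along Cauchy sequences, so $\cD$ is a Banach space. Since $w$ is comparable to $R-r$, we also have
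\begin{equation}\label{weights}
\int_0^r\sigma\,ds\le Cr\,a(r)\ \text{ for }r\le\tfrac R2,\qquad\int_r^R\sigma\,ds\le Ca(r)\ \text{ for }r\ge\tfrac R2 .
\end{equation}

\begin{lemma}\label{lin}
\begin{enumerate}
\item[(i)] Every $\phi\in\cD$ satisfies $|\phi'(r)|\le Cr\|A\phi\|$.
\item[(ii)] For every real $\mu$, the operator $\mu-\cL:\cD\to\cC$ is Fredholm of index zero.
\item[(iii)] If $\mu>\|V\|$, then $\mu-\cL$ is invertible, its inverse preserves nonnegativity, and
\[
\|(\mu-\cL)^{-1}f\|\le\frac{\|f\|}{\mu-\|V\|}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use \eqref{flux} with $r_0$ the nearer endpoint, together with \eqref{weights}.

(ii) By (i), the kernel of $A$ consists of the constants. By \eqref{flux}, every $g$ in its range satisfies $\int_0^R\sigma g\,dr=0$. Conversely, for such a $g\in\cC$ put
\[
\psi(r)=\frac1{a(r)}\int_0^r\sigma g\,ds=\frac1{a(r)}\int_R^r\sigma g\,ds .
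\]
Since $a'=\gamma\sigma(4w/r-r\Phi)$, l'H\^opital's rule shows that $\psi$ has finite limits at $0$ and at $R$. A primitive $\phi$ of $\psi$ therefore lies in $\cD$, and $A\phi=g$. So the range has codimension one, and $A$ has index zero. Multiplication by $\mu-V$ is compact from $\cD$ to $\cC$ by the Arzel\`a-Ascoli theorem, and does not change the index.

(iii) Let $\phi\in\cD$ attain its maximum at $r_0\in[0,R]$. Then $A\phi(r_0)\le0$. Otherwise \eqref{flux} would give $\phi'$ the sign of $r-r_0$ near $r_0$, and $r_0$ would be a strict local minimum. With $f=(\mu-\cL)\phi$, it follows that
\[
(\mu-V(r_0))\max\phi\le f(r_0).
\]
Applied to $\phi$ and to $-\phi$, this gives the stated bound, and shows that $f\ge0$ implies $\phi\ge0$. In particular $\mu-\cL$ is injective, hence invertible by (ii).
\end{proof}

\subsection{The fastest growing mode}

The linear instability is due to S.-S.~Lin \cite{Lin}. We need an eigenfunction in $\cD$, and obtain it from the Krein-Rutman theorem \cite{KR} in the following form: \emph{a compact linear operator on $C[0,R]$ which preserves nonnegativity and has spectral radius $\varrho>0$ has a nonnegative eigenfunction with eigenvalue $\varrho$.}

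\begin{proposition}\label{mode}
There is $\phi_0\in\cD$, positive on $[0,R]$, with $\cL\phi_0=\mu_0\phi_0$.
\end{proposition}

\begin{proof}
Fix $\kappa>\|V\|$. By Lemma \ref{lin}, $S=(\kappa-\cL)^{-1}$ is compact on $\cC$ and preserves nonnegativity. From $(\kappa-\cL)1\le\kappa$ we get $S1\ge1/\kappa$, so the spectral radius of $S$ is at least $1/\kappa$. The Krein-Rutman theorem yields a real number $\mu$ and a nonzero $\phi_0\ge0$ in $\cD$ with $\cL\phi_0=\mu\phi_0$.

Suppose that $\phi_0(r_0)=0$. Then $r_0$ is an endpoint or a critical point, so \eqref{flux} applies, with $A\phi_0=(\mu-V)\phi_0$. Let $U=[r_0-\ell,r_0+\ell]\cap[0,R]$ with $\ell$ small. Using \eqref{weights} if $r_0$ is an endpoint, we find
\[
\max_U|\phi_0'|\le C\max_U\phi_0\le C\ell\max_U|\phi_0'| ,
\]
with $C$ independent of $\ell$. Hence $\phi_0$ vanishes near $r_0$. Its zero set is thus open and closed, and so it is empty.

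To identify $\mu$ we use Picone's identity. The function $q=\phi_0'/\phi_0$ satisfies $(aq)'=\sigma(\mu-V)-aq^2$. Therefore, for any $\phi$ admissible in \eqref{mu0},
\[
a\phi'^2+\sigma(\mu-V)\phi^2=a(\phi'-q\phi)^2+(aq\phi^2)' .
\]
By Lemma \ref{lin}(i), $|aq\phi^2|\le Cr(R-r)\sigma\phi^2$. As $\sigma\phi^2$ is integrable, this tends to zero along a sequence approaching either endpoint. Integration gives $\mu I(\phi)-Q(\phi)\ge0$, with equality for $\phi=\phi_0$. Hence $\mu=\mu_0$.
\end{proof}

We normalize $\phi_0$ so that
\begin{equation}\label{norm}
\int_0^R\big((1+\mu_0)\sigma\phi_0^2+a\phi_0'^2\big)\,dr=1 .
\end{equation}

\subsection{The uniform resolvent bound}

\begin{proposition}\label{res}
For every integer $n\ge2$, the operator $n^2\mu_0-\cL:\cD\to\cC$ is invertible, and
\[
\big\|(n^2\mu_0-\cL)^{-1}f\big\|_\cD\le C_0\|f\|
\]
with $C_0$ independent of $n$.
\end{proposition}

\begin{proof}
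Let $\mu=n^2\mu_0>\mu_0$. If $\phi\in\cD$ and $\cL\phi=\mu\phi$, an integration by parts gives $Q(\phi)=\mu I(\phi)$, so $\phi=0$ by \eqref{mu0}. By Lemma \ref{lin}(ii), $\mu-\cL$ has a bounded inverse.

For all but finitely many $n$ we have $\mu\ge2\|V\|$. In that case Lemma \ref{lin}(iii) shows that $\phi=(\mu-\cL)^{-1}f$ satisfies $\mu\|\phi\|\le2\|f\|$. Hence
\[
\|A\phi\|=\|(\mu-V)\phi-f\|\le3\|f\| ,
\]
and Lemma \ref{lin}(i) bounds $\|\phi'\|$.
\end{proof}

\section{Construction of the nonlinear growing mode}\label{s4}

We first express \eqref{eq} through $\zeta$, $\zeta_r$ and $A\zeta$. We have
\[
(w^{1+\alpha})'=-r\Phi w^\alpha,\qquad\frac{J_r}{r}=\xi^2\Big(\zeta_{rr}+\frac4r\zeta_r\Big)+2\xi\zeta_r^2 .
\]
Dividing \eqref{eq} by $w^\alpha$ and using \eqref{A}, we obtain the equivalent equation
\begin{equation}\label{eq2}
\zeta_{tt}=\xi^4J^{-\gamma-1}\big(A\zeta+\gamma r\Phi\zeta_r\big)+2\gamma w\,\xi^3J^{-\gamma-1}\zeta_r^2+\Phi\big(\xi^2J^{-\gamma}-\xi^{-2}\big).
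\end{equation}
All coefficients are continuous on $[0,R]$. Expand the powers of $\xi=1+\zeta$ and of $\xi+r\xi_r=1+\zeta+r\zeta_r$ in binomial series. The right side of \eqref{eq2} has no constant term, and its linear part is
\[
A\zeta+\gamma r\Phi\zeta_r+\Phi\big(4\zeta-\gamma(3\zeta+r\zeta_r)\big)=\cL\zeta .
\]
Let $\nu_0=1/(2+2R)$. For $\|\zeta\|_\cD\le\nu_0$ we have $|\zeta|+r|\zeta_r|\le1/2$, and \eqref{eq2} reads
\begin{equation}\label{N}
\zeta_{tt}=\cL\zeta+N(\zeta),\qquad N(\zeta)=\sum_{|\beta|\ge2}c_\beta\,\zeta^{\beta_1}\zeta_r^{\beta_2}(A\zeta)^{\beta_3},
\end{equation}
where $c_\beta\in\cC$ and $\sum_\beta\|c_\beta\|\nu_0^{|\beta|}<\infty$.

\begin{proposition}\label{series}
There are $\epsilon>0$ and a power series $Z(z)=\sum_{n\ge1}z^nu_n$ with $u_n\in\cD$, $u_1=\phi_0$ and $\sum_n\epsilon^n\|u_n\|_\cD\le\nu_0$, such that
\begin{equation}\label{Zeq}
\mu_0(z\partial_z)^2Z=\cL Z+N(Z)\qquad\text{for }-\epsilon<z<\epsilon .
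\end{equation}
\end{proposition}

\begin{proof}
For $\epsilon>0$ and $E=\cC$ or $\cD$, let $E_\epsilon$ be the Banach space of power series $u=\sum_{n\ge0}z^nu_n$ with
\[
\|u\|_{E_\epsilon}=\sum_n\epsilon^n\|u_n\|_E<\infty .
\]
The space $\cC_\epsilon$ is a Banach algebra, and evaluation at any $|z|\le\epsilon$ respects sums, products and limits. If $u\in\cD_\epsilon$, then $u$, $u_r$ and $Au$ lie in $\cC_\epsilon$, with norms at most $\|u\|_{\cD_\epsilon}$. So for $u,v\in\cD_\epsilon$ of norm at most $\nu\le\nu_0/2$, the series \eqref{N} converges in $\cC_\epsilon$, and
\[
\|N(u)-N(v)\|_{\cC_\epsilon}\le\sum_{|\beta|\ge2}|\beta|\,\|c_\beta\|\,\nu^{|\beta|-1}\|u-v\|_{\cD_\epsilon}\le C_1\nu\|u-v\|_{\cD_\epsilon}.
\]
The constant $C_1$ does not depend on $\epsilon$ or $\nu$. Fix $\nu\in(0,\nu_0/2]$ with $C_0C_1\nu\le1/2$, and then take $\epsilon=\nu/(2\|\phi_0\|_\cD)$.

Write $N(u)_n$ for the coefficient of $z^n$ in $N(u)$. On the closed set
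\[
\{u\in\cD_\epsilon:\ u_0=0,\ \|u\|_{\cD_\epsilon}\le\nu\}
\]
define
\[
\Gamma u=z\phi_0+\sum_{n\ge2}z^n(n^2\mu_0-\cL)^{-1}N(u)_n .
\]
By Proposition \ref{res}, $\Gamma$ has Lipschitz constant at most $C_0C_1\nu\le1/2$. Also $\|\Gamma0\|_{\cD_\epsilon}=\nu/2$. Hence $\Gamma$ maps the set into itself and has a fixed point $Z=\sum_{n\ge1}z^nu_n$.

Because $Z$ has no constant term and $N$ is at least quadratic, $N(Z)_0=N(Z)_1=0$. Together with $\cL\phi_0=\mu_0\phi_0$, this shows that $(n^2\mu_0-\cL)u_n=N(Z)_n$ for every $n\ge1$. Multiplying by $z^n$ and summing gives \eqref{Zeq}.
\end{proof}

This already provides the solution and controls all of its time derivatives, which is enough for the energy $\cE$. The next section supplies the spatial derivatives that enter $\widetilde\cE$.

\section{Regularity at the center and at the vacuum}\label{s5}

Let $d=R-r$ and $\Omega=[-\epsilon/2,\epsilon/2]\times[0,R)$, and write $m_+=\max\{m,0\}$. We denote by $\cB_k$ the class of functions $f(z,r)$ on $\Omega$ whose derivatives $\partial_z^j\partial_r^if$, for all $j\ge0$ and $0\le i\le k$, are continuous and satisfy
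\[
|\partial_z^j\partial_r^if|\le C_{j}\,d^{-(i-1)_+}.
\]
Functions of $r$ alone are allowed. The class has three closure properties.

\begin{enumerate}
\item[(a)] It is closed under sums, products and $z\partial_z$, and under real powers of functions with a positive lower bound. This follows from the Leibniz and chain rules, since $\sum_l(i_l-1)_+\le(\sum_li_l-1)_+$.

\item[(b)] If $f\in\cB_0$ and $f_r\in\cB_k$, then $f\in\cB_{k+1}$.

\item[(c)] It is closed under the averages
\[
\cM f=\int_0^1\tau^2f(z,\tau r)\,d\tau,\qquad\cH_bf=\int_0^1\tau^bf(z,R-\tau d)\,d\tau\quad(b\ge0).
\]
Indeed, each $r$-derivative under the integral sign produces a factor $\tau$. For $\cM$ we then use $R-\tau r\ge d$, and for $\cH_b$ we use $\tau^i(\tau d)^{-(i-1)_+}\le d^{-(i-1)_+}$.
\end{enumerate}

\begin{lemma}\label{regw}
The functions $h=w/d$ and $\Phi$ belong to $\cB_k$ for every $k$.
\end{lemma}

\begin{proof}
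We have $w'\in\cB_0$. Suppose that $w'\in\cB_k$. Then $h=-\cH_0w'\in\cB_k$, and $h$ has a positive lower bound. Since $\alpha\ge1$, we have $d^\alpha\in\cB_k$. Hence $w^\alpha=d^\alpha h^\alpha$ and $\Phi=4\pi K^{-\alpha}\cM(w^\alpha)$ are in $\cB_k$. By \eqref{LE} and \eqref{Phi}, so is $(1+\alpha)w''=2\Phi-4\pi K^{-\alpha}w^\alpha$. Thus $w'\in\cB_{k+1}$, and the lemma follows by induction.
\end{proof}

\begin{proposition}\label{reg}
The function $Z$ is smooth on $\Omega$, and for all $i,j\ge0$,
\begin{equation}\label{ptw}
\big|(z\partial_z)^j\partial_r^iZ\big|\le C_{i,j}\,|z|\,d^{-(i-2)_+}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\xi=1+Z$ and $J=\xi^2(\xi+r\xi_r)$. By Proposition \ref{series}, $\xi\in\cB_0$, and both $\xi$ and $J$ lie between positive constants. Equation \eqref{Zeq} is \eqref{eq} with $\partial_t^2$ replaced by $\mu_0(z\partial_z)^2$, that is,
\[
\partial_r\big(w^{1+\alpha}J^{-\gamma}\big)=-rw^\alpha F,\qquad F=\mu_0\,\xi^{-2}(z\partial_z)^2\xi+\Phi\,\xi^{-4}.
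\]
We integrate this from the surface, where $w=0$, and we integrate $\partial_r(r^3\xi^3)=3r^2J$ from the center. The result is
\begin{align}
J^{-\gamma}&=w^{-1-\alpha}\int_r^Rs\,w^\alpha F\,ds=h^{-1-\alpha}\,\cH_\alpha(rh^\alpha F),\label{id1}\\
\xi^3&=3\,\cM J.\label{id2}
\end{align}

Suppose that $\xi\in\cB_k$. Then $F\in\cB_k$ by (a) and Lemma \ref{regw}. We claim that $\xi_r\in\cB_k$.

Since $w$ is smooth and positive on $[0,R)$, the first expression in \eqref{id1} shows that $\partial_z^j\partial_r^iJ$ is continuous on $\Omega$ for all $j$ and all $i\le k+1$. By \eqref{id2} the same is true of $\xi$. By compactness, this gives the required bounds on $\xi_r$ for $r\le R/2$.

The second expression in \eqref{id1}, with (a) and (c), shows that $J\in\cB_k$. Hence
\[
r\xi_r=J\xi^{-2}-\xi\in\cB_k ,
\]
which gives the required bounds for $r\ge R/2$. This proves the claim.

By (b), $\xi\in\cB_{k+1}$. By induction, $\xi$ and $\xi_r$ belong to every $\cB_k$, so $|\partial_z^j\partial_r^iZ|\le C_{i,j}d^{-(i-2)_+}$. For $j\ge1$ this implies \eqref{ptw} directly. For $j=0$ we use $Z(0,\cdot)=0$ and the mean value theorem in $z$.
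\end{proof}

\section{Proof of the nonlinear instability}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
For $\delta>0$, define
\[
\zeta^\delta(t,r)=Z(z,r),\qquad z=\delta e^{\sqrt{\mu_0}\,t},\qquad t<T=\frac1{\sqrt{\mu_0}}\ln\frac{\epsilon}{2\delta}.
\]
Then $0<z<\epsilon/2$ and $\partial_t=\sqrt{\mu_0}\,z\partial_z$. By \eqref{Zeq}, $\zeta^\delta$ solves \eqref{eq}. The regularity and the pointwise properties stated in the theorem follow from Propositions \ref{series} and \ref{reg} and Lemma \ref{lin}(i).

Up to constant factors, $\widetilde\cE$ is a finite sum of integrals
\[
\int_0^Rw^{\alpha+i}r^4\big|\partial_t^j\partial_r^i\zeta^\delta\big|^2\,dr,\qquad0\le i\le\lceil\alpha\rceil+4 .
\]
By \eqref{ptw}, each of them is at most
\[
Cz^2\int_0^R(R-r)^{\alpha+i-2(i-2)_+}\,dr .
\]
The exponent is positive for $i\le2$. For $i\ge2$ it equals $\alpha+4-i\ge\alpha-\lceil\alpha\rceil>-1$. All the integrals therefore converge, and \eqref{upper} follows.

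For the lower bound, Proposition \ref{series} gives
\[
\|\zeta^\delta-z\phi_0\|_\cD+\|\zeta_t^\delta-z\sqrt{\mu_0}\,\phi_0\|_\cD\le Cz^2\qquad(0<z<\epsilon/2).
\]
The quantity $\sqrt{\cE^0}$ is a norm of the pair $(\zeta,\zeta_t)$, and it is dominated by the norm of $\cD\times\cD$. By \eqref{norm}, its value on the pair $z(\phi_0,\sqrt{\mu_0}\phi_0)$ is $z$. Hence
\[
\sqrt{\cE^0}(t)\ge z-C_2z^2 .
\]
Fix $\theta\in(0,\epsilon/4)$ with $4C_2\theta\le1$, and let $0<\delta<2\theta$. Then $0<T^\delta<T$, and $z=2\theta$ at $t=T^\delta$. Therefore
\[
\sqrt{\cE^0}(T^\delta)\ge2\theta-4C_2\theta^2\ge\theta .\qedhere
\]
\end{proof}

\end{document}
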